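\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}_s}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary diagonalization of the\\ confluent hypergeometric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorbunov proved that the confluent hypergeometric kernel is diagonalized by a
unitary integral transform, which depends on a complex parameter $s$ and
reduces to the Fourier transform at $s=0$. We give a short proof for all
$\Re s>-1/2$. One Laplace integral shows that the transform is a product of
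three unitary operators, and the formula for the kernel comes from
differentiating a product. The factorization also gives Gorbunov's
Paley--Wiener theorem in a few lines.
\end{abstract}

\section{Introduction}

Let $s\in\mathbb{C}$, $\Re s>-1/2$, and put $b=1+s+\bar s>0$. The confluent
hypergeometric kernel is
\begin{equation}\label{eq:K}
K^s(x,y)=\rho_s(x)\rho_s(y)\,
\frac{Z_s(x)\overline{Z_s(y)}-e^{i(x-y)}\overline{Z_s(x)}Z_s(y)}{2\pi i(y-x)},
\end{equation}
where
\[
\rho_s(x)=|x|^{\Re s}e^{-\frac{\pi}{2}\Im s\sgn x},\qquad
Z_s(x)=\frac{\Gamma(1+s)}{\Gamma(b)}\,{}_1F_1(\bar s;b;ix),
\]
and the values on the diagonal are the limits as $y\to x$. The function
${}_1F_1$ is recalled in Appendix~\ref{app}. The kernel appeared in the work of
Borodin and Olshanski~\cite{BO} on Hua--Pickrell measures, and it is also the
scaling limit of the circular Jacobi ensemble~\cite{BNR}. Bufetov~\cite{B}
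showed that it defines an orthogonal projection and described the range.
Gorbunov~\cite{G} then diagonalized this projection by an explicit transform.
Our aim is a direct proof of his theorem.

Following~\cite{G}, for $x\ne0$ set
\[
\psi_s(x)=e^{-\frac{i\pi}{2}\Re s\sgn x}|x|^{-i\Im s},\qquad
\CT(x)=\frac{e^{-ix}}{\sqrt{2\pi}}\,\rho_s(x)\overline{\psi_s(x)}Z_s(x),
\]
and consider the transform
\begin{equation}\label{eq:T}
\CT f(x)=\int_\R\CT(xt)f(t)\,dt .
\end{equation}

\begin{notation}
We identify a kernel with its integral operator, and a bounded function with
multiplication by it. The indicator of a set $A$ is $\I_A$, and
$\I_+=\I_{(0,\infty)}$. Complex powers take their principal values. We write
$\langle f,g\rangle=\int f\bar g$ and
$\F f(x)=(2\pi)^{-1/2}\int e^{-ixt}f(t)\,dt$, so that $\mathcal{T}_0=\F$.
The space $X=L_1(\R)\cap L_2(\R)$ carries the norm $\|f\|_1+\|f\|_2$. It
contains $L_1(\R)\cap L_\infty(\R)$.
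\end{notation}

\begin{theorem}[{Gorbunov \cite[Theorem~1.1]{G}}]\label{th:main}
The transform \eqref{eq:T} preserves the $L_2$-norm on
$L_1(\R)\cap L_\infty(\R)$, and its continuous extension to $L_2(\R)$ is
unitary. For all $x,y\ne0$,
\begin{equation}\label{eq:CD}
\int_0^1\overline{\CT(xt)}\,\CT(yt)\,dt=\psi_s(x)K^s(x,y)\overline{\psi_s(y)},
\end{equation}
and, as operators on $L_2(\R)$,
\begin{equation}\label{eq:op}
\CT^*\I_{[0,1]}\CT=\psi_sK^s\psi_s^* .
\end{equation}
\end{theorem}

Unitarity is proved in Subsection~\ref{ss:unit}, and the two identities in
Subsection~\ref{ss:kernel}.

\subsection{Factorization and the Paley--Wiener theorem}

The inversion
\[
Vf(x)=\frac{1}{ix}\,f\Bigl(-\frac1x\Bigr)
\]
is an isometry of $L_2(\R)$ with $V^2=I$, so it is unitary. The main point of
this paper is the factorization
\begin{equation}\label{eq:fact}
\CT=V\F H_s,
\end{equation}
where $H_s$ is a unitary operator that maps each of $L_2(\R_+)$, $L_2(\R_-)$
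onto itself. Since only the last factor depends on $s$, we also recover the
second theorem of~\cite{G}.

\begin{theorem}[{Gorbunov \cite[Theorem~1.3]{G}}]\label{th:PW}
The projections $\CT^*\I_+\CT$ and $\F^*\I_+\F$ coincide.
\end{theorem}

\subsection{Related work}

In~\cite{G} the identity \eqref{eq:CD} is obtained as a scaling limit of the
Christoffel--Darboux formula for the circular Jacobi polynomials, building
on~\cite{BNR}. The same limit shows that $\CT$ is bounded. An asymptotic
analysis then shows that $\CT^*\CT$ is a multiplication operator, dilation
invariance makes it a constant, and one more limit identifies the constant.
Theorem~\ref{th:PW} requires further estimates in the upper half-plane. We know
of no other proof of these theorems. They are used in~\cite{G2} to prove a
central limit theorem for the associated point process.

The argument below replaces all of these steps. It uses the theorems of
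Plancherel and Weierstrass, Kummer's transformation, and the classical bound
\eqref{eq:growth}, which serves only to control the convergence of integrals.

Both devices that we use are old. The idea that the Laplace transform turns the
Hankel transform into the substitution $p\mapsto1/p$ goes back to
Tricomi~\cite{Tr}. Takeuchi~\cite{Ta} studied the Hankel transform through two
total families of exponentials with equal inner products, and $H_s$ is
constructed here in the same way. Differentiating a kernel along dilations is
familiar from the Bessel case~\cite{TW}, and it amounts to the Lagrange
identity for a first-order system. Such systems with confluent hypergeometric
solutions occur in de Branges' theory of homogeneous spaces of entire
functions~\cite{dB}. Eichinger and Woracek~\cite{EW} describe these spaces and
their spectral measures explicitly. We use no result of that theory. What
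appears to be new is the factorization \eqref{eq:fact} and the proof based on
it.

\section{Outline of proof}

Since $\rho_s(x)\overline{\psi_s(x)}=(ix)^s$, Kummer's transformation
\eqref{eq:kummer} gives
\begin{equation}\label{eq:series}
\CT(x)=\frac{(ix)^s}{\sqrt{2\pi}}\sum_{k=0}^\infty
\frac{\Gamma(1+s+k)}{\Gamma(b+k)}\,\frac{(-ix)^k}{k!}.
\end{equation}
Thus $\CT(x)=O(|x|^{\Re s})$ for $|x|\le1$. For $|x|\ge1$ the function $\CT$ is
bounded, by \eqref{eq:growth} with $a=\bar s$. Applying the Cauchy--Schwarz
inequality on the set $|xt|\le1$, we get
\begin{equation}\label{eq:bound}
\int_\R|\CT(xt)f(t)|\,dt\le C\bigl(\|f\|_1+|x|^{-1/2}\|f\|_2\bigr),
\qquad f\in X,\ x\ne0 .
\end{equation}

\subsection{Unitarity: proof of the factorization \eqref{eq:fact}}\label{ss:unit}

For real $p\ne0$ define the test functions
\[
e_p(t)=\I_+(pt)\,|t|^{\bar s}e^{-pt},\qquad
g_p(t)=\sgn(p)\,|p|^{-b}\,\overline{e_{1/p}(t)} .
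\]
They belong to $X$ because $\Re s>-1/2$.

\begin{lemma}\label{l:dense}
The linear span of the functions $e_p$ is dense in $X$.
\end{lemma}

\begin{lemma}\label{l:laplace}
We have $\CT e_p=V\F g_p$ for every real $p\ne0$.
\end{lemma}

Both lemmata are proved in Section~\ref{s:test}.

The families $\{e_p\}$ and $\{g_p\}$ have the same inner products. For $pq<0$
we have $\langle e_p,e_q\rangle=\langle g_p,g_q\rangle=0$, and for $pq>0$
\[
\langle g_p,g_q\rangle=|pq|^{-b}\,\Gamma(b)\Bigl|\frac1p+\frac1q\Bigr|^{-b}
=\Gamma(b)\,|p+q|^{-b}=\langle e_p,e_q\rangle .
\]
By Lemma~\ref{l:dense} each family spans a dense subspace of $L_2(\R)$. Hence
there is a unitary operator $H_s$ with $H_se_p=g_p$. As $e_p$ and $g_p$ live on
the same half-line, $H_sL_2(\R_\pm)=L_2(\R_\pm)$.

Given $f\in X$, choose linear combinations $f_n$ of the $e_p$ that converge to
$f$ in $X$. By Lemma~\ref{l:laplace}, $\CT f_n=V\F H_sf_n$. The left-hand side
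tends to $\CT f$ at every $x\ne0$ by \eqref{eq:bound}, and the right-hand side
tends to $V\F H_sf$ in $L_2(\R)$. So the integral \eqref{eq:T} agrees on $X$
with the unitary operator $V\F H_s$. This proves \eqref{eq:fact} and the first
assertion of Theorem~\ref{th:main}.

\begin{remark}
On $L_2(\R_+)$ the operator $H_s$ is a Hankel transform. It has the kernel
$(ut)^{i\Im s}J_{2\Re s}(2\sqrt{ut})$, as one checks on the $e_p$ using
\cite[11.4.29]{AS}. We shall not need this.
\end{remark}

\subsection{The kernel: proof of Theorems \ref{th:main} and \ref{th:PW}}\label{ss:kernel}

Put $Y_s(x)=e^{ix}\overline{Z_s(x)}$.

\begin{lemma}\label{l:lagrange}
For all real $x,y$,
\[
Z_s(x)\overline{Z_s(y)}-Y_s(x)\overline{Y_s(y)}
=i(y-x)\int_0^1t^{b-1}\,Y_s(xt)\overline{Y_s(yt)}\,dt .
\]
\end{lemma}

The proof is given in Section~\ref{s:lagrange}.

\begin{proof}[End of the proof of Theorem \ref{th:main}]
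The left-hand side in Lemma~\ref{l:lagrange} is the numerator in \eqref{eq:K},
and
\[
\overline{\CT(xt)}=(2\pi)^{-1/2}\rho_s(x)\psi_s(x)\,t^{\bar s}\,Y_s(xt),
\qquad t>0 .
\]
This gives \eqref{eq:CD} for $x\ne y$, and for $x=y$ by continuity.

Next, the adjoint is given by
\begin{equation}\label{eq:adj}
\CT^*h(x)=\int_\R\overline{\CT(xt)}\,h(t)\,dt,\qquad h\in X .
\end{equation}
To see this, pair both sides with a continuous function compactly supported in
$\R\setminus\{0\}$ and use Fubini's theorem, which \eqref{eq:bound} justifies.

Let $f\in L_2(\R)$, and put $k_x(t)=\I_{[0,1]}(t)\CT(xt)$ for $x\ne0$. Both
$\I_{[0,1]}\CT f$ and $k_x$ lie in $X$. Applying \eqref{eq:adj} to each of
them, and then \eqref{eq:CD}, we find for almost every $x$
\[
(\CT^*\I_{[0,1]}\CT f)(x)=\langle\CT f,k_x\rangle=\langle f,\CT^*k_x\rangle
=\int_\R\psi_s(x)K^s(x,y)\overline{\psi_s(y)}f(y)\,dy .
\]
This is \eqref{eq:op}.
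\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PW}]
By \eqref{eq:fact} the subspace $\CT L_2(\R_+)=V\F L_2(\R_+)$ does not depend
on $s$. By \eqref{eq:adj} the subspace $\CT^*L_2(\R_+)$ consists of the complex
conjugates of its elements, so it does not depend on $s$ either. The orthogonal
projection onto the latter subspace is $\CT^*\I_+\CT$. Now take $s=0$.
\end{proof}

\subsection{Structure of the paper}
Three lemmata remain to be checked. Section~\ref{s:test} treats the two that
concern the test functions, and Section~\ref{s:lagrange} treats
Lemma~\ref{l:lagrange}. Appendix~\ref{app} states the two classical facts about
${}_1F_1$ that we use.

\section{The test functions}\label{s:test}

Let $\mathcal{J}f(t)=f(-t)$. Then $e_{-p}=\mathcal{J}e_p$ and
$g_{-p}=-\mathcal{J}g_p$.

\begin{proof}[Proof of Lemma \ref{l:dense}]
Continuous functions with compact support in $\R\setminus\{0\}$ are dense in
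$X$. By reflection, it is enough to approximate such a function $f$ supported
in $(0,\infty)$. As a function of $u=e^{-t}$, the quotient $f/e_1$ extends
continuously to $[0,1]$. For each $\varepsilon>0$ the Weierstrass theorem
therefore provides a polynomial $P$ with
\[
|f(t)-P(e^{-t})e_1(t)|\le\varepsilon|e_1(t)| .
\]
Here $e_1\in X$, and $P(e^{-t})e_1(t)$ is a linear combination of
$e_1,e_2,\dots$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:laplace}]
The reflection $\mathcal{J}$ commutes with the integral transforms $\CT$ and
$\F$ and anticommutes with $V$, so we may assume $p>0$. Fix $x\ne0$. For
$p>|x|$, substitute \eqref{eq:series} into \eqref{eq:T} and integrate term by
term. Since $\int_0^\infty t^{b+k-1}e^{-pt}dt=\Gamma(b+k)p^{-b-k}$, the factors
$\Gamma(b+k)$ cancel and a binomial series is left:
\begin{equation}\label{eq:Te}
\CT e_p(x)=\frac{(ix)^s}{\sqrt{2\pi}\,p^{b}}
\sum_{k=0}^\infty\frac{\Gamma(1+s+k)}{k!}\Bigl(-\frac{ix}{p}\Bigr)^k
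=\frac{\Gamma(1+s)}{\sqrt{2\pi}}\,\frac{(ix)^s}{p^{\bar s}(p+ix)^{1+s}} .
\end{equation}
The absolute convergence of this series justifies the interchange. The
left-hand side is a Laplace integral, absolutely convergent for $\Re p>0$ by
\eqref{eq:bound}. Both ends of \eqref{eq:Te} are thus holomorphic in that
half-plane, and they agree for all $p>0$.

On the other hand, Euler's integral gives
\[
V\F g_p(x)=\frac{p^{-b}}{\sqrt{2\pi}\,ix}\int_0^\infty t^se^{-t/p+it/x}\,dt
=\frac{\Gamma(1+s)}{\sqrt{2\pi}}\,\frac{p^{-b}}{ix}
\Bigl(\frac{p+ix}{ipx}\Bigr)^{-1-s}.
\]
The arguments of $p+ix$ and $ix$ differ by less than $\pi/2$, so the last power
equals $p^{1+s}(ix)^{1+s}(p+ix)^{-1-s}$. As $1+s-b=-\bar s$, we arrive at the
right-hand side of \eqref{eq:Te}.
\end{proof}

\section{Proof of Lemma \ref{l:lagrange}}\label{s:lagrange}

We drop the index $s$ from $Z_s$ and $Y_s$, and put
$\gamma=\bar s\,\Gamma(1+s)/\Gamma(1+\bar s)$. Then
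\begin{equation}\label{eq:system}
xZ'+\bar sZ=\gamma Y,\qquad xY'+sY=\bar\gamma Z+ixY .
\end{equation}
Indeed, \eqref{eq:kummer} gives
$Y(x)=\frac{\Gamma(1+\bar s)}{\Gamma(b)}\,{}_1F_1(1+\bar s;b;ix)$, so the first
equation is the identity $(\bar s+k)(\bar s)_k=\bar s\,(1+\bar s)_k$ between
Taylor coefficients. The second is the complex conjugate of the first,
multiplied by $e^{ix}$.

Let $D=t\frac{d}{dt}+s+\bar s$. By \eqref{eq:system} and the product rule,
\begin{align*}
D\bigl[Z(xt)\overline{Z(yt)}\bigr]
&=\gamma Y(xt)\overline{Z(yt)}+\bar\gamma Z(xt)\overline{Y(yt)},\\
D\bigl[Y(xt)\overline{Y(yt)}\bigr]
&=\gamma Y(xt)\overline{Z(yt)}+\bar\gamma Z(xt)\overline{Y(yt)}
+i(x-y)t\,Y(xt)\overline{Y(yt)} .
\end{align*}
For the difference $N(t)=Z(xt)\overline{Z(yt)}-Y(xt)\overline{Y(yt)}$ we
therefore have
\[
\frac{d}{dt}\bigl(t^{b-1}N(t)\bigr)=t^{b-2}DN(t)
=i(y-x)\,t^{b-1}\,Y(xt)\overline{Y(yt)} .
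\]
The function $N$ is smooth, and $N(0)=0$ because $|Y(0)|=|Z(0)|$. Hence
$t^{b-1}N(t)=O(t^b)\to0$ as $t\downarrow0$. Integration over $(0,1]$ proves the
lemma. \qed

\appendix
\section{The confluent hypergeometric function}\label{app}

For $a\in\mathbb{C}$ and $b>0$, Kummer's function is the entire function
\[
{}_1F_1(a;b;z)=\sum_{k=0}^\infty\frac{(a)_k}{(b)_k}\,\frac{z^k}{k!},
\qquad (a)_k=a(a+1)\cdots(a+k-1).
\]
It satisfies Kummer's transformation \cite[13.1.27]{AS}
\begin{equation}\label{eq:kummer}
{}_1F_1(a;b;z)=e^z\,{}_1F_1(b-a;b;-z).
\end{equation}
From its expansion at infinity \cite[13.5.1]{AS} we take only the order of
magnitude on the imaginary axis:
\begin{equation}\label{eq:growth}
{}_1F_1(a;b;ix)=O\bigl(|x|^{-\Re a}+|x|^{\Re a-b}\bigr),\qquad x\to\pm\infty .
\end{equation}

\end{document}
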